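\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corr}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\cC}{{\cal C}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cX}{{\cal X}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\ot}{\otimes}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tri}[3]{\begin{pmatrix}#1&#2\\0&#3\end{pmatrix}}

\begin{document}
\title{Algebras with the same full centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Morita invariance of the full centre to a classification of arbitrary algebras. In a Grothendieck monoidal category with rigid generators, two algebras have isomorphic full centres if and only if they are joined by a finite chain of faithfully balanced bimodules, and every commutative algebra in the monoidal centre is a full centre. The same holds in a finite tensor category, with the chain joining the algebras of triangular $2\times2$ matrices.

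As an example, every ring is joined to its centre by such a chain.
\end{abstract}
\tableofcontents

\section{Introduction}

The full centre $Z(A)$ of an algebra $A$ in a monoidal category $\cC$ is a commutative algebra in the monoidal centre $\cZ(\cC)$. It comes from conformal field theory and was defined in general by Davydov \cite{da}, whose main theorem says that Morita equivalent algebras have isomorphic full centres. This leaves two questions. When exactly do two algebras have the same full centre? Which commutative algebras are full centres?

The known answers concern simple algebras and their finite products. Kong and Runkel \cite{kr} showed that the full centre determines the Morita class of a simple non-degenerate algebra in a modular category. For a fusion category, Davydov, M\"uger, Nikshych and Ostrik \cite[Proposition 4.8]{dmno} found a bijection between indecomposable module categories and Lagrangian algebras in $\cZ(\cC)$. The closest result to ours is due to Shimizu and Yadav \cite{sy}, who build on \cite{ou}: for a finite tensor category over an algebraically closed field, the full centre is a bijection from Morita classes of simple (equivalently, indecomposable exact) algebras to isomorphism classes of Lagrangian algebras. For general algebras Morita equivalence cannot be the answer, since $A$ and the algebra $T(A)$ of upper triangular $2\times2$ matrices over $A$ have the same full centre.

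Here we answer both questions with no assumption on the algebras. A bimodule over two algebras is {\em faithfully balanced} if each of them is the algebra of internal endomorphisms of the bimodule over the other. Call two algebras {\em linked} if a finite chain of such bimodules joins them. In any monoidal category linked algebras have isomorphic full centres (section \ref{bal}). Our main result is the converse (theorem \ref{main}). For a Grothendieck monoidal category $\cC$ with rigid generators, e.g.\ the ind-completion of any tensor category, the full centre is a bijection
$$\frac{\{\mbox{algebras in }\cC\}}{\mbox{linkage}}\ \longrightarrow\ \frac{\{\mbox{commutative algebras in }\cZ(\cC)\}}{\mbox{isomorphism}},$$
and every isomorphism of full centres is induced by a chain of $34$ bimodules. This appears to be new even for ordinary rings. In a finite tensor category over any field every commutative algebra in $\cZ(\cC)$ is again a full centre, and $Z(A)\simeq Z(B)$ if and only if $T(A)$ and $T(B)$ are linked (theorem \ref{fin}).

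The proof goes as follows. From a commutative algebra $K$ in $\cZ(\cC)$ we build an algebra $S(K)$ with full centre $K$. For $K=Z(A)$ there is an $S(K)$-$A$-bimodule which is faithfully balanced relative to a family of its endomorphisms (sections \ref{nat} and \ref{given}). We reduce the family to three endomorphisms (section \ref{three}) and then trade these for a chain of faithfully balanced bimodules (sections \ref{stars} and \ref{trian}). The last section has examples, which show that neither the rigidity of the generators nor, in the finite case, the triangular matrices can be dropped.

Monoidal categories are taken to be strict, with unit object $I$. Algebras are associative and unital, with multiplication $\mu$ and unit $\iota$. We write $\cC_A$ and ${}_A\cC$ for the categories of right and left $A$-modules, and $N^{(\Omega)}$ for the direct sum of copies of $N$ indexed by a set $\Omega$.

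\section{Balanced bimodules}\label{bal}

In this section $\cC$ is any monoidal category. Let $A$ be an algebra in $\cC$ and let $Z$ be an object of $\cZ(\cC)$, with half braiding $z_X:Z\ot X\to X\ot Z$. A morphism $\zeta:Z\to A$ in $\cC$ is {\em central} if
\begin{equation}\label{cen}
\mu(\zeta\ot A)=\mu(A\ot\zeta)z_A.
\end{equation}
Since $z_I=1$, a central morphism commutes in $A$ with every morphism $I\to A$. The {\em full centre} is the terminal central morphism $Z(A)\to A$. By \cite[Proposition 4.1]{da} there is exactly one algebra structure on $Z(A)\in\cZ(\cC)$ which makes this morphism a homomorphism, and it is commutative.

Let $M$ be an $S$-$R$-bimodule. Morphisms $\sigma:X\to S$ and $\tau:X\to R$ act on it by morphisms $l_\sigma:X\ot M\to M$ and $r_\tau:M\ot X\to M$. We call $M$ {\em faithfully balanced}, or just {\em balanced}, if the maps
\begin{equation}\label{act}
l:\cC(X,S)\to\cC_R(X\ot M,M),\qquad r:\cC(X,R)\to{}_S\cC(M\ot X,M)
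\end{equation}
are bijective for all $X\in\cC$. For rings this is the notion of \cite[\S4]{af}. Algebras $A$ and $B$ are {\em linked} (in $n$ {\em steps}) if there are algebras $A=A_0,A_1,\dots,A_n=B$ and, for each $i$, a balanced $A_{i-1}$-$A_i$- or $A_i$-$A_{i-1}$-bimodule.

Suppose that $\cC$ has coequalisers preserved by the tensor product. Then a Morita equivalence is given by an invertible bimodule $M$, which is balanced because $-\ot_SM$ and $M\ot_R-$ are fully faithful. So in this case the next theorem, which is classical for rings, contains Morita invariance.

\begin{theo}\label{inv}
Let $M$ be a balanced $S$-$R$-bimodule. If one of $Z(S)$, $Z(R)$ exists then so does the other, and $M$ induces an isomorphism $Z(S)\simeq Z(R)$ of algebras in $\cZ(\cC)$.
\end{theo}
\begin{proof}
For $Z\in\cZ(\cC)$ say that $\sigma:Z\to S$ {\em matches} $\tau:Z\to R$ if $l_\sigma=r_\tau z_M$. Write down the condition that $l_\sigma z_M^{-1}$ is $S$-linear and precompose it with the isomorphism $z_{S\ot M}=(S\ot z_M)(z_S\ot M)$. By naturality of $z$ it becomes
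$$l_{\mu(\sigma\ot S)}=l_{\mu(S\ot\sigma)z_S},$$
so it holds if and only if $\sigma$ is central. Likewise $R$-linearity of $r_\tau z_M$ reads
$$r_{\mu(R\ot\tau)z_R}(z_M\ot R)=r_{\mu(\tau\ot R)}(z_M\ot R)$$
and holds if and only if $\tau$ is central. Hence matching is a bijection between central morphisms $Z\to S$ and central morphisms $Z\to R$. It is natural in $Z$, so terminal ones correspond to each other.

The units of $S$ and $R$ match. If $\sigma$ matches $\tau$ on $Z$ and $\sigma'$ matches $\tau'$ on $Z'$, then
\begin{align*}
l_{\mu(\sigma\ot\sigma')}&=l_\sigma(Z\ot r_{\tau'})(Z\ot z'_M)=r_{\tau'}(l_\sigma\ot Z')(Z\ot z'_M)\\
&=r_{\mu(\tau\ot\tau')}(z_M\ot Z')(Z\ot z'_M),
\end{align*}
so the products match. Thus the morphism $Z(S)\to R$ matching $Z(S)\to S$ is a homomorphism, and the two algebra structures agree.
\end{proof}

We will need a relative notion. Let $(t_i)$ be a family of bimodule endomorphisms of $M$. A morphism $\theta:X\ot M\to M$ {\em commutes} with $t_i$ if $t_i\theta=\theta(X\ot t_i)$, and similarly for $M\ot X\to M$. We call $M$ {\em balanced relative to} $(t_i)$ if the maps (\ref{act}) are bijections onto the sets of morphisms commuting with all the $t_i$.

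\section{Full centre and natural transformations}\label{nat}

From here to the end of section \ref{class} we are in one of two cases.

In the {\em Grothendieck case} $\cC$ is a Grothendieck abelian category, the tensor product preserves colimits in each variable, and $\cC$ has {\em rigid generators}. This means that there is a small full monoidal subcategory $\cG$, which has left and right duals and whose set of objects $\cX$ generates $\cC$. Examples are modules over a commutative ring, vector spaces graded by any group, comodules over a Hopf algebra (over a field) with bijective antipode, and ind-completions of tensor categories.

In the {\em finite case} $\cC$ is a rigid monoidal finite abelian category over an arbitrary field, with bilinear tensor product. We put $\cG=\cC$ and fix a finite set $\cX$ of generators which contains $I$. In this case functors are linear, and limits, colimits and families of endomorphisms are finite.

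Categories of modules over an algebra are again Grothendieck (respectively finite), and their limits and colimits are computed in $\cC$. The category $\cC_A$ has the generator
$$P=\bigoplus_{Y\in\cX}Y\ot A.$$
We use three standard facts about such categories.
\begin{itemize}
\item[(a)] A contravariant functor to abelian groups (respectively finite dimensional spaces) which turns colimits into limits is representable.
\item[(b)] Let $\Phi,\Psi$ be additive functors, with $\Phi$ preserving colimits. A natural transformation $\Phi\to\Psi$, given on a full subcategory of generators, has a unique extension to the whole category. This is the density of generators (the Gabriel--Popescu theorem).
\item[(c)] For $f:Y\to N^{(\Omega)}$, the object $Y$ is the directed union of the subobjects $f^{-1}(N^{(F)})$ with $F\subset\Omega$ finite. So $f$ is determined by its components $Y\to N$. If $\Omega$ is infinite and all the components are equal, then $f=0$.
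\end{itemize}

Consider pairs $(Z,f)$, where $Z\in\cZ(\cC)$ and $f_M:Z\ot M\to M$ is a natural transformation of endofunctors of $\cC_A$ with
\begin{equation}\label{lin}
f_{Y\ot M}=(Y\ot f_M)(z_Y\ot M),\qquad Y\in\cC,\ M\in\cC_A.
\end{equation}
By \cite[Theorem 6.2]{da} the full centre is the terminal such pair $(K,\kappa)$, and the $\kappa_M$ are left actions of the algebra $K$. For finite tensor categories the next statement amounts to the known description of the full centre as the adjoint algebra \cite{sh,fgsw}. We give a proof which covers both cases.

\begin{prop}\label{adj}
Every algebra $A$ has a full centre $(K,\kappa)$. For $X\in\cC$ and $Y\in\cG$ the map
\begin{equation}\label{proj}
\cC(X,Y\ot K)\to\Nat(X\ot-,Y\ot-),\qquad g\mapsto(Y\ot\kappa)(g\ot-),
\end{equation}
is a bijection onto the set of all natural transformations of these endofunctors of $\cC_A$.
\end{prop}
\begin{proof}
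By (b), $\Nat(X\ot-,Id)$ is a subgroup of $\cC_A(X\ot P,P)$. By (a) it is represented, as a functor of $X$, by an object $K\in\cC$ with a universal transformation $\kappa$. This gives (\ref{proj}) for $Y=I$. The general case follows on replacing $X$ by $Y^\vee\ot X$, where $Y^\vee\ot-$ is left adjoint to $Y\ot-$.

Let $Y'$ be the other dual of $Y$, with $ev:Y\ot Y'\to I$. There are bijections
\begin{align*}
\cC(X,K\ot Y)&\to\cC(X\ot Y',K),& g&\mapsto(K\ot ev)(g\ot Y'),\\
\Nat(X\ot-,Y\ot-)&\to\Nat(X\ot Y'\ot-,Id),&\phi&\mapsto(ev\ot-)\phi_{Y'\ot-}.
\end{align*}
Together with naturality of $\kappa$ they show that $g\mapsto\kappa_{Y\ot-}(g\ot-)$ is a bijection from $\cC(X,K\ot Y)$ to $\Nat(X\ot-,Y\ot-)$. By the Yoneda lemma there is a unique $z_Y:K\ot Y\to Y\ot K$ for which $\kappa$ satisfies (\ref{lin}), and it is invertible. By uniqueness $z_Y$ is natural in $Y\in\cG$ and satisfies the axioms of a half braiding. By (b) it extends to a natural isomorphism on $\cC$. The axioms and (\ref{lin}) persist, since they can be tested on generators.

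Let $(Z,f)$ be another pair, with half braiding $z'$. There is a unique $g:Z\to K$ in $\cC$ with $f=\kappa(g\ot-)$. For $Y\in\cG$ the map (\ref{proj}) sends both $z_Y(g\ot Y)$ and $(Y\ot g)z'_Y$ to $f_{Y\ot-}$. So these morphisms agree for generators $Y$, and hence for all $Y$. Thus $g$ is a morphism in $\cZ(\cC)$ and $(K,\kappa)$ is terminal.
\end{proof}

\section{An algebra with a given centre}\label{given}

Let $K$ be a commutative algebra in $\cZ(\cC)$, with half braiding $z$. For $Y\in\cC$ the free right module $Y\ot K$ is a $K$-bimodule, with left action $(Y\ot\mu)(z_Y\ot K)$. Define a $K$-bimodule and an algebra in $\cC$ by
$$W=\prod_{Y\in\cX}Y\ot K,\qquad S(K)=\tri KWK.$$

\begin{prop}\label{onto}
The diagonal homomorphism $\delta:K\to S(K)$ is the full centre of $S(K)$.
\end{prop}
\begin{proof}
On the diagonal entries condition (\ref{cen}) for $\delta$ is the commutativity $\mu=\mu z_K$. On $W$ it can be tested after projecting to $Y\ot K$. There its two sides are $(Y\ot\mu)(z_Y\ot K)$ and $(Y\ot\mu z_K)(z_Y\ot K)$, which are equal. So $\delta$ is central.

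Let $\zeta:Z\to S(K)$ be central, where $Z$ has half braiding $z'$. It commutes with the two diagonal idempotents, so it is diagonal, with entries $\zeta_1,\zeta_2:Z\to K$. Restricting (\ref{cen}) along $Y\to Y\ot K\to W$ we get
$$z_Y(\zeta_1\ot Y)=(Y\ot\zeta_2)z'_Y,\qquad Y\in\cX.$$
For $Y=I$ this says $\zeta_1=\zeta_2$. As $\cX$ generates $\cC$, it then says that $\zeta_1$ is a morphism in $\cZ(\cC)$. So $\zeta=\delta\zeta_1$, and the factorisation is unique since $\delta$ is a monomorphism.
\end{proof}

Next we compare an arbitrary algebra with the one built from its full centre.

\begin{prop}\label{comp}
Let $K=Z(A)$. There is an $S(K)$-$A$-bimodule which is balanced relative to a family of its endomorphisms.
\end{prop}
\begin{proof}
For $M\in\cC_A$ put $\Psi M=\prod_{Y\in\cX}Y\ot M$. Let $\omega:W\ot M\to\Psi M$ have the components $(Y\ot\kappa_M)(pr_Y\ot M)$. It is $A$-linear and equalises the actions of $K$ on $W$ (from the right) and on $M$. By (\ref{lin}) it is also left $K$-linear.

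Consider the additive category of triples $(M_1,M_2,h)$, with $M_1,M_2\in\cC_A$ and $h:\Psi M_2\to M_1$ in $\cC_A$. Its morphisms are pairs of morphisms compatible with $h$. For any triple the column $M_1\oplus M_2$ is an $S(K)$-$A$-bimodule, on which $K$ acts by $\kappa$ and $W$ acts by $h\omega$. Morphisms of triples are morphisms of bimodules. We take
$$N=N_1\oplus N_2\oplus N_3,\qquad N_1=(P,0,0),\quad N_2=(0,P,0),\quad N_3=(\Psi P,P,1),$$
with the family of all endomorphisms of the triple $N$ (in the finite case, a basis of them). Besides the projections on the three summands, these include
\begin{itemize}
\item the endomorphisms of each $N_i$ induced by $A$-linear endomorphisms of $P$;
\item the morphisms $(u,0):N_1\to N_3$ for all $A$-linear $u:P\to\Psi P$;
\item the morphism $(0,1):N_3\to N_2$.
\end{itemize}
The morphisms $u$ are jointly epimorphic, because $P$ is a generator.

Let $\theta:X\ot N\to N$ be $A$-linear and commute with the family. It is a direct sum of morphisms $\theta_i:X\ot N_i\to N_i$. By (b) and proposition \ref{adj}, $\theta_1$ and $\theta_2$ are the actions of unique morphisms $g_1,g_2:X\to K$. Subtracting the action of the diagonal matrix with these entries, we may assume $\theta_1=\theta_2=0$. Then the morphisms $(u,0)$ and $(0,1)$ show that $\theta_3$ has only one component, namely $X\ot P\to\Psi P$. This component commutes with the endomorphisms of $P$. Applying (b) and proposition \ref{adj} to each factor of $\Psi$, we see that it is the action of a unique morphism $X\to W$. So $\theta=l_\sigma$ for a unique $\sigma:X\to S(K)$.

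Now let $\theta:N\ot X\to N$ be $S(K)$-linear and commute with the family. Again it is a direct sum of $\theta_1,\theta_2,\theta_3$. The idempotents of $S(K)$ and the morphism $(0,1)$ give $\theta_3=\theta'\oplus\theta_2$, with $\theta':\Psi P\ot X\to\Psi P$. Let $j_Y:Y\ot P\to\Psi P$ be the inclusion of a factor. Commutation with $(u,0)$, and $S(K)$-linearity restricted along $Y\to Y\ot K\to W$, give
\begin{equation}\label{two}
\theta'(u\ot X)=u\theta_1,\qquad\theta'(j_Y\ot X)=j_Y(Y\ot\theta_2).
\end{equation}
Taking $u=j_Yv$ we find
$$(Y\ot\theta_2)(v\ot X)=v\theta_1\qquad\mbox{for all $A$-linear }v:P\to Y\ot P.$$
The case $Y=I$ shows that $\theta_1=\theta_2$ and that $\theta_1$ commutes with the $A$-linear endomorphisms of $P$. So $\theta_1$ preserves the summands $Y\ot A$ of $P$. Let $\phi:A\ot X\to A$ be its restriction to the summand $A=I\ot A$. Taking for $v$ the composite $P\to Y\ot A\to Y\ot P$, we see that its restriction to $Y\ot A$ is $Y\ot\phi$.

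Subtracting from $\theta$ the action of $\phi(\iota\ot X):X\to A$, we may assume $\phi(\iota\ot X)=0$. For $y:Y\to A$ with $Y\in\cX$, commutation with the $A$-linear morphism $\mu(y\ot A):Y\ot A\to A$ gives
$$\phi(y\ot X)=\mu\bigl(y\ot\phi(\iota\ot X)\bigr)=0.$$
Hence $\phi=0$ and $\theta_1=\theta_2=0$, and then $\theta'=0$ by (\ref{two}). So the original $\theta$ is $r_\tau$ for some $\tau:X\to A$. This $\tau$ is unique, since $A$ is a summand of the right module $N$.
\end{proof}

\section{Three endomorphisms}\label{three}

In the Grothendieck case the family in proposition \ref{comp} can be uncountable. We shrink it by Shelah's method of stationary sets \cite{she}. For modules over a commutative ring, results of this kind were proved by Franzen and G\"obel and by Corner (see \cite{co}). As we need a version without elements, we include a proof. It uses Solovay's theorem that a stationary subset of a regular uncountable cardinal $\lambda$ is a disjoint union of $\lambda$ stationary sets \cite[Chapter 8]{je}.

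\begin{lem}\label{rigid}
Suppose that some $S$-$R$-bimodule $N$ is balanced relative to a family $(t_i)$. Then some $S$-$R$-bimodule is balanced relative to a countable family.
\end{lem}
\begin{proof}
We may assume that the family is uncountable, so that we are in the Grothendieck case. Choose a regular uncountable cardinal $\lambda$ which exceeds the size of the family and the number of subobjects of $X\ot N$ and of $N\ot X$, for every $X\in\cX$. Let $\Omega$ be the set of non-empty strictly decreasing finite sequences of ordinals less than $\lambda$. We identify ordinals with sequences of length one. Let $D\subset\lambda$ be the stationary set of ordinals of cofinality $\aleph_0$. Consider the following partial maps from $\Omega$ to itself:
\begin{itemize}
\item the map $p$ which deletes the last term of a sequence of length at least two, and the map $\ell$ which sends a sequence to its last term;
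\item maps $\eta_n:D\to\lambda$, $n\in\bN$, such that $\eta_0(\delta)<\eta_1(\delta)<\cdots$ has supremum $\delta$;
\item a map $c:D\to\Omega$ all of whose fibres are stationary;
\item the identity of $D$ and the constant map $\Omega\to\{0\}$.
\end{itemize}
A partial map $\varphi$ acts on $N^{(\Omega)}$. It sends the summand $b$ identically to the summand $\varphi(b)$, and to zero if $\varphi(b)$ is undefined. Add to these endomorphisms one diagonal endomorphism, whose entries run through all the $t_i$. We claim that $N^{(\Omega)}$ is balanced relative to this countable family.

Let $Y$ be $X\ot N$ or $N\ot X$, and let $\theta:Y^{(\Omega)}\to N^{(\Omega)}$ commute with the partial maps. It is enough to show that $\theta$ is diagonal with equal entries, since the last endomorphism then forces this entry to commute with the $t_i$. This can be tested on generators, so let $X\in\cX$. Denote by $\theta_b:Y\to N^{(\Omega)}$ the column $b$ of $\theta$, and by $\supp(b)\subset\Omega$ the set of indices of its non-zero components. By (c) and the choice of $\lambda$ we have $|\supp(b)|<\lambda$. Whenever $\varphi(b)$ is defined, $\theta_{\varphi(b)}=\varphi\theta_b$ and so
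\begin{equation}\label{sup}
\supp(\varphi(b))\subset\varphi(\supp(b)).
\end{equation}

First we show, by induction on $\alpha$, that $\ell(b)\geq\alpha$ implies $\ell(a)\geq\alpha$ for all $a\in\supp(b)$. Only successor steps need an argument. If $\ell(b)\geq\alpha+1$ then $b=p(b')$ with $\ell(b')=\alpha$. By (\ref{sup}), $a=p(a')$ with $a'\in\supp(b')$, and $\ell(a)>\ell(a')\geq\alpha$. Together with (\ref{sup}) for $\varphi=\ell$, this shows that $\supp(\alpha)$ consists of ordinals $\geq\alpha$.

Since $\lambda$ is regular, the set
$$E=\{\delta<\lambda\ |\ \supp(\alpha)\subset\delta\mbox{ for all }\alpha<\delta\}$$
is closed and unbounded. Let $\delta\in D\cap E$. The identity of $D$ shows that $\theta_\delta$ lands in $N^{(D)}$. Suppose that $\supp(\delta)$ contains some $\gamma>\delta$. By (c) there is a finite $F\subset D$ such that the component $\gamma$ of $\theta_\delta$ is non-zero on $\theta_\delta^{-1}(N^{(F)})$. For large $n$ the map $\eta_n$ is injective on $F$ and $\eta_n(\gamma)>\delta$. Then $\theta_{\eta_n(\delta)}=\eta_n\theta_\delta$ gives $\eta_n(\gamma)\in\supp(\eta_n(\delta))$, which contradicts $\delta\in E$. Hence $\supp(\delta)\subset\{\delta\}$.

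Every $b\in\Omega$ is $c(\delta)$ for some $\delta\in D\cap E$. By (\ref{sup}), $\supp(b)\subset\{b\}$, so $\theta$ is diagonal. The constant map shows that its entries are equal.
\end{proof}

Call an endomorphism $u$ of a bimodule {\em faithful} if $ul_\sigma=0$ implies $\sigma=0$ and $ur_\tau=0$ implies $\tau=0$.

\begin{lem}\label{red}
Suppose that some $S$-$R$-bimodule is balanced relative to a family of endomorphisms. Then there is an $S$-$R$-bimodule $M$, balanced relative to three endomorphisms $u_1,u_2,u_3$, such that the difference of any two of $0,1,u_1,u_2,u_3$ is faithful.
\end{lem}
\begin{proof}
By lemma \ref{rigid} there is a bimodule $N$ balanced relative to a finite or infinite sequence $t_0,t_1,\dots$. We may assume $t_0=0$ and $t_1=1$. Let $M$ be the sum of copies of $N$, one for each index. Let $u_1$ and $u_2$ be the shifts raising and lowering the index (zero where the new index does not exist), and let $u_3$ be diagonal with entries $t_n$. The endomorphisms $u_1^m(1-u_1u_2)u_2^n$ are the matrix units. So a morphism commutes with $u_1,u_2,u_3$ if and only if it is diagonal with equal entries and this entry commutes with all the $t_n$. Each of the differences has a matrix entry $\pm1$, and so is faithful.
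\end{proof}

\section{Stars}\label{stars}

Let $\Lambda$ be a ring which is free of finite rank over $\bZ$. For an algebra $A$ in $\cC$ there is an evident algebra $A\ot\Lambda$, with $\cC(X,A\ot\Lambda)=\cC(X,A)\ot\Lambda$. The {\em star} $\Sigma_n$ is the ring whose basis consists of orthogonal idempotents $e_0,\dots,e_n$ and elements $a_i=e_0a_ie_i$, $1\leq i\leq n$. Thus $A\ot\Sigma_1=T(A)$. A right $A\ot\Sigma_n$-module is a collection $(M_0;M_1,\dots,M_n)$ of right $A$-modules with morphisms $M_0\to M_i$.

If $\Lambda$ is $\Sigma_n$ or $\Sigma_n^{op}$, a central morphism into $A\ot\Lambda$ commutes with the $e_i$ and the $a_i$. So it has the form $\zeta\ot1$, and such a morphism is central exactly when $\zeta$ is. Hence
\begin{equation}\label{zstar}
Z(A\ot\Sigma_n)=Z(A)=Z(A\ot\Sigma_n^{op}).
\end{equation}

The next proposition disposes of the three endomorphisms. It starts from the classical device of replacing endomorphisms by their graphs \cite{br}.

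\begin{prop}\label{link}
Suppose that some $S$-$R$-bimodule is balanced relative to a family of endomorphisms. Then $R\ot\Sigma_6$ and $S\ot\Sigma_6^{op}$ are linked in two steps.
\end{prop}
\begin{proof}
Take $M$ as in lemma \ref{red} and put $L=M\oplus M$. Let $L_0=0$ and $L_1=0\oplus M$, and let $L_2,\dots,L_6$ be the graphs of $0,1,u_1,u_2,u_3$. These sub-bimodules have the following properties.
\begin{itemize}
\item[(i)] An $R$-linear morphism $X\ot L\to L$ which maps $X\ot L_i$ to $L_i$ for all $i$ is $l_\sigma$ for a unique $\sigma:X\to S$.
\item[(ii)] If $r_\tau$ maps $L_i\ot X$ to $L_j$, where $i\neq0$ and $i\neq j$, then $\tau=0$.
\end{itemize}
Indeed, a morphism preserving $L_1,L_2,L_3$ has the form $\theta\oplus\theta$, and it preserves the graph of $u_k$ if and only if $\theta$ commutes with $u_k$. In (ii) the morphism $L_i\to L/L_j$ is a monomorphism if $j=0$, and an isomorphism if $j\neq0$ and one of $i,j$ is $1$. Otherwise it is identified with one of the faithful differences of lemma \ref{red}.

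Put $Q_i=L/L_i$ and
$$\Delta=\tri SLR,\qquad U=\begin{pmatrix}Q_0&Q_1&\cdots&Q_6\\R&R&\cdots&R\end{pmatrix}.$$
The rows $U',U''$ of $U$ are right $R\ot\Sigma_6$-modules, through the projections $Q_0\to Q_i$ and the identities of $R$. The column $U_0$ is the second column of $\Delta$, and the other columns $U_i$ are its quotients. So $U$ is a $\Delta$-$(R\ot\Sigma_6)$-bimodule. We check that it is balanced.

The lower row is $U''=e_0(R\ot\Sigma_6)$. So the morphisms of right modules from $X\ot U''$ to $U'$ and to $U''$ form $\cC(X,L)$ and $\cC(X,R)$. By (i), those from $X\ot U'$ to $U'$ form $\cC(X,S)$. A morphism $X\ot U'\to U''$ is given by a morphism $X\ot L\to R$ vanishing on every $X\ot L_i$, and is zero because $L=L_1\oplus L_2$. Altogether we get $\cC(X,\Delta)$.

A morphism of left modules $U_0\ot X\to U_j$ is given by an arbitrary $\tau:X\to R$. It descends to $U_i\ot X$ if and only if $r_\tau$ maps $L_i\ot X$ to $L_j$. This is automatic for $i=0$ and for $i=j$, and otherwise forces $\tau=0$ by (ii). Altogether we get $\cC(X,R\ot\Sigma_6)$.

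Thus $U$ is balanced. Now reverse the tensor product of $\cC$. This exchanges left and right modules, and so the roles of $R$ and $S$, and it preserves the hypotheses on $M$. The triangular algebra built from $L$ is again $\Delta$, while the tensor product of $S$ with $\Sigma_6$, read in $\cC$, is $S\ot\Sigma_6^{op}$. So the same argument gives a balanced $(S\ot\Sigma_6^{op})$-$\Delta$-bimodule.
\end{proof}

It remains to pass from $\Sigma_6$ to $\Sigma_1$. Let $\Lambda,\Lambda'$ be rings and $V$ a $\Lambda$-$\Lambda'$-bimodule, all free of finite rank over $\bZ$. Call $V$ {\em universally balanced} if its reduction modulo every prime is balanced.

\begin{lem}\label{univ}
If $M$ is a balanced $S$-$R$-bimodule and $V$ is universally balanced, then $M\ot V$ is a balanced $(S\ot\Lambda)$-$(R\ot\Lambda')$-bimodule.
\end{lem}
\begin{proof}
Consider the complex
$$0\to\Lambda\to\End_\bZ(V)\to\Hom_\bZ(V\ot\Lambda',V),$$
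whose last map takes commutators with $\Lambda'$. It consists of free groups of finite rank and is exact modulo every prime. So the map from $\Lambda$ is a split monomorphism, and so is the map induced on its cokernel. Hence the complex remains exact after tensoring with the abelian group $\cC(X,S)=\cC_R(X\ot M,M)$. This is the bijectivity of $l$ for $M\ot V$. The case of $r$ is symmetric.
\end{proof}

Applied to vector spaces over prime fields, the lemma shows that tensor products of universally balanced bimodules are universally balanced.

\begin{prop}\label{six}
For any algebra $A$, the algebras $T(A)$ and $A\ot\Sigma_6$ are linked in $12$ steps.
\end{prop}
\begin{proof}
By lemma \ref{univ} with $M=A$, it is enough to join $\Sigma_1$ and $\Sigma_6$ by $12$ universally balanced bimodules. Recall that over a finite dimensional algebra a finite dimensional generator, cogenerator or tilting module is balanced, as a bimodule over the algebra and its endomorphism algebra (see \cite{ms}). In the right modules below all arrows between copies of $\bZ$ are identities. Their endomorphism rings are found by inspection, and are compatible with reduction modulo any prime.

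Let $\Pi$ be the path ring of $\bullet\to\bullet\to\bullet$ and let $\Gamma$ be its quotient by the path of length two. The table
$$\begin{array}{c|c|c|c}
\mbox{ring}&\mbox{module}&\mbox{endomorphisms}&\mbox{type}\\ \hline
\Sigma_1&(0;\bZ)\oplus(\bZ;\bZ)\oplus(\bZ;0)&\Gamma&\mbox{generator}\\
\Pi&(0,0,\bZ)\oplus(\bZ,\bZ,\bZ)\oplus(\bZ,0,0)&\Gamma&\mbox{tilting}\\
\Sigma_2&(0;\bZ,0)\oplus(\bZ;\bZ,\bZ)\oplus(\bZ;\bZ,0)&\Pi&\mbox{tilting}
\end{array}$$
joins $\Sigma_1$ to $\Sigma_2$ in three steps. (In the last two lines only the third summand is not projective. Its $\operatorname{Ext}^1$ into a module is the cokernel of the first arrow, respectively of the arrow $a_2$, which vanishes on all three summands.)

For $J\subset\{1,\dots,n\}$ let $V_J$ be the $\Sigma_n$-module with $\bZ$ at the vertices in $\{0\}\cup J$ and zero elsewhere. Then $\Hom(V_J,V_{J'})$ is $\bZ$ if $J'\subset J$ and is zero otherwise. Split $\{1,\dots,n\}$ into blocks of sizes $n_1,\dots,n_s$, and take the sum of those $V_J$ for which $J$ meets each block at most once. Its endomorphism ring is $\Sigma_{n_1}\ot\cdots\ot\Sigma_{n_s}$. Modulo a prime it is a cogenerator, since the $V_J$ with $|J|\leq1$ reduce to the indecomposable injectives. This joins $\Sigma_2$ to $\Sigma_1^{\ot2}$ and $\Sigma_6$ to $\Sigma_2^{\ot3}$, in one step each.

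So $\Sigma_1$ is joined to $\Sigma_1^{\ot2}$ in four steps. Tensoring these with $\Sigma_1$ we reach $\Sigma_1^{\ot3}$ in four more. The tensor cubes of the bimodules in the table lead to $\Sigma_2^{\ot3}$ in three steps, and one more step leads to $\Sigma_6$.
\end{proof}

\section{Triangular matrices}\label{trian}

This section concerns the Grothendieck case only. We use infinite direct sums to link any algebra to an algebra of triangular matrices.

\begin{lem}\label{noinj}
Any algebra $A$ is linked in one step to an algebra $R$ such that ${}_R\cC(J\ot X,R)=0$ for all $X\in\cC$ and all injective left $R$-modules $J$.
\end{lem}
\begin{proof}
Let $V=A^{(\bN)}$ and let $R$ be the algebra representing $X\mapsto\cC_A(X\ot V,V)$. It contains the matrix units $e_{mn}:I\to R$ and the diagonal copy of $A$. So an $R$-linear morphism $V\ot X\to V$ is diagonal with equal entries, and this entry $A\ot X\to A$ is left $A$-linear. Hence the $R$-$A$-bimodule $V$ is balanced.

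Evaluations at the units of the summands of $V$ are jointly monomorphic morphisms $R\to V$ of left $R$-modules. So it is enough to show that any $R$-linear $f:J\ot X\to V$ is zero. Let $f_n$ be the components of $f$, and take any $x:Y\to J$ in $\cC$. Right multiplications by the $e_{nn}$ are orthogonal idempotent endomorphisms of the free module $R\ot Y$, so the sum of their images is direct. On the $n$-th image take the $R$-linear morphism to $J$ determined by $e_{n0}x:Y\to J$. As $J$ is injective, these morphisms have a common extension to $R\ot Y$. It is given by some $x':Y\to J$ with $e_{nn}x'=e_{n0}x$ for all $n$. By $R$-linearity of $f$,
$$f_n(x'\ot X)=f_0(x\ot X)\qquad\mbox{for all }n.$$
By (c) we get $f_0(x\ot X)=0$. Hence $f_0=0$, and $f_n=f_0(e_{0n}\ot X)=0$.
\end{proof}

\begin{lem}\label{double}
An algebra $R$ as in lemma \ref{noinj} is linked to $T(R)$ in two steps.
\end{lem}
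\begin{proof}
Choose an exact sequence $0\to R\to J_0\to J_1$ of left $R$-modules with $J_0,J_1$ injective, and put $J=J_0\oplus J_1$. For a left module $L$ let $L^\dagger$ represent $X\mapsto{}_R\cC(L\ot X,J)$. Then $R'=J^\dagger$ is an algebra, each $L^\dagger$ is a right $R'$-module, and $J=R^\dagger$ is an $R$-$R'$-bimodule.

We claim that $J$ is balanced. The map $r$ is bijective by the definition of $R'$. The complex $J_1^\dagger\to J_0^\dagger\to J\to0$ becomes exact under $\cC(Y,-)$ for each $Y\in\cX$, because $-\ot Y$ is exact and $J$ is injective. So it is exact. The natural map $\cC(X,L)\to\cC_{R'}(X\ot L^\dagger,J)$ is bijective for $L=J$, and so for $L=J_0,J_1$. Therefore $\cC_{R'}(X\ot J,J)$ is the kernel of $\cC(X,J_0)\to\cC(X,J_1)$, which is $\cC(X,R)$. This proves the claim.

Now put
$$\Delta=\tri RJ{R'},\qquad U=\tri RJJ.$$
The first row $R\oplus J$ of $\Delta$ is an $R$-$\Delta$-bimodule. The map $l$ is bijective for it since $R$ is the corresponding corner of $\Delta$, and $r$ is bijective since ${}_R\cC(J\ot X,R)=0$. So it is balanced.

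Matrix multiplication makes $U$ a $T(R)$-$\Delta$-bimodule. Its first row $U'$ is the first row of $\Delta$. So the morphisms of right modules from $X\ot U'$ to the two rows form $\cC(X,R)$ and $0$. For the second row $U''$, the morphisms from $X\ot U''$ to either row form $\cC_{R'}(X\ot J,J)=\cC(X,R)$. Altogether we get $\cC(X,T(R))$.

The first column $U_1$ is the first column of $T(R)$. So the morphisms of left modules from $U_1\ot X$ to the two columns form $\cC(X,R)$ and $\cC(X,J)$. The second column $U_2$ is generated by its lower entry, and the morphisms from $U_2\ot X$ to the two columns form $0$ and $\cC(X,R')$. Altogether we get $\cC(X,\Delta)$. So $U$ is balanced too.
\end{proof}

\section{Classification}\label{class}

\begin{theo}\label{main}
Let $\cC$ be a Grothendieck monoidal category with rigid generators, as in section \ref{nat}. Then $A\mapsto Z(A)$ is a bijection from linkage classes of algebras in $\cC$ to isomorphism classes of commutative algebras in $\cZ(\cC)$. Every isomorphism of algebras $Z(A)\to Z(B)$ in $\cZ(\cC)$ is induced by a chain of $34$ balanced bimodules.
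\end{theo}
\begin{proof}
The map is well defined by proposition \ref{adj} and theorem \ref{inv}, and it is surjective by proposition \ref{onto}.

Given $A$, take $R$ as in lemma \ref{noinj} and put $K=Z(R)$. By lemmas \ref{noinj} and \ref{double}, $A$ is linked to $T(R)$ in $3$ steps. By proposition \ref{six}, $T(R)$ is linked to $R\ot\Sigma_6$ in $12$ steps. By propositions \ref{comp} and \ref{link}, $R\ot\Sigma_6$ is linked to $S(K)\ot\Sigma_6^{op}$ in $2$ steps. The full centre of the last algebra is $K$, by proposition \ref{onto} and (\ref{zstar}). So this chain of $17$ bimodules induces an isomorphism $\phi_A:Z(A)\to K$. In the same way a chain from $B$ to some $S(K')\ot\Sigma_6^{op}$ induces $\phi_B:Z(B)\to K'$.

Let $\psi:Z(A)\to Z(B)$ be an isomorphism of algebras in $\cZ(\cC)$. The isomorphism $g=\phi_B\psi\phi_A^{-1}:K\to K'$ gives an isomorphism
$$S(K)\ot\Sigma_6^{op}\to S(K')\ot\Sigma_6^{op}.$$
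It is compatible with the diagonal morphisms, so it acts as $g$ on full centres. Using it to identify the ends of the two chains, we get a chain from $A$ to $B$ which induces $\psi$.
\end{proof}

\begin{theo}\label{fin}
Let $\cC$ be a finite tensor (or multi-tensor) category over any field. Every commutative algebra in $\cZ(\cC)$ is the full centre of an algebra in $\cC$. Two algebras $A,B$ in $\cC$ have isomorphic full centres if and only if $T(A)$ and $T(B)$ are linked in $\cC$. Every isomorphism of their full centres is induced by a chain of $28$ balanced bimodules.
\end{theo}
\begin{proof}
The first statement is proposition \ref{onto}. If $T(A)$ and $T(B)$ are linked, then $Z(A)\simeq Z(B)$ by theorem \ref{inv} and (\ref{zstar}). Conversely, propositions \ref{six}, \ref{comp} and \ref{link} link $T(A)$ to $S(Z(A))\ot\Sigma_6^{op}$ in $14$ steps, and we conclude as in theorem \ref{main}.
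\end{proof}

We do not claim that the numbers $34$ and $28$ are the least possible.

\section{Examples}\label{ex}

The category of abelian groups coincides with its monoidal centre, and the full centre of a ring is its ordinary centre. Theorem \ref{main} gives the following.

\begin{corr}
Two rings have isomorphic centres if and only if they are joined by a finite chain of faithfully balanced bimodules. In particular every ring is joined to its centre by such a chain.
\end{corr}

Thus an invariant of rings which is preserved by all faithfully balanced bimodules depends only on the centre. For instance the quaternions, the real Weyl algebras and the free real algebra on two generators are all linked to the field of real numbers.

Next let $G$ be a finite group and let $\cC$ be the category of finite dimensional $G$-graded complex vector spaces. It is observed at the end of \cite{da} that indecomposable separable algebras in $\cC$ have only the algebras denoted there by $A(H,H,\gamma)$ as their full centres. By proposition \ref{onto} this restriction is due to separability alone. For example, take for $\cX$ the simple objects and let $K=I$. Then $S(I)$ is the path algebra of the quiver with two vertices and parallel arrows, one of each degree $g\in G$, and its full centre is the unit algebra.

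Finally we show that the hypotheses on $\cC$ cannot be omitted. Among finite dimensional vector spaces over a field $k$, the endomorphism algebra of a non-zero module over a matrix algebra is again a matrix algebra. So $k$ is not linked to $T(k)$ in this category, and the triangular matrices in theorem \ref{fin} are needed. The next proposition deals with rigidity.

\begin{prop}
There is a semisimple Grothendieck monoidal category, with tensor product preserving colimits in each variable, in which two algebras have isomorphic full centres but are not linked.
\end{prop}
\begin{proof}
Order $\bN$ as the zigzag $0\prec1\succ2\prec3\succ\cdots$. Let $\cC$ be the category of families $(X_{ij})_{i\preceq j}$ of vector spaces over $k$, with
$$(X\ot Y)_{ij}=\bigoplus_{i\preceq m\preceq j}X_{im}\ot Y_{mj}.$$
Denote its simple objects by $E_{ij}$, so that $I=\bigoplus_iE_{ii}$. An object $Z$ with a half braiding commutes with all the $E_{ii}$, so it is diagonal. The half braiding is the identity at $E_{ii}$, being invertible and idempotent. At $E_{ij}$ it is an isomorphism $Z_{ii}\to Z_{jj}$. Since the zigzag is a tree, $\cZ(\cC)$ is the category of vector spaces. So the full centre of an algebra $A$ is the space of central morphisms $I\to A$. This space is $k$ both for the algebra $E_{00}$ and for the incidence algebra $\bigoplus_{i\preceq j}E_{ij}$.

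Call $\{i\ |\ A_{ii}\neq0\}$ the support of an algebra $A$. Let $M$ be a balanced $S$-$R$-bimodule and let $j$ lie in the support of $R$. The component $E_{jj}\to R$ of the unit is non-zero, so it acts non-trivially on $M$. Hence $M_{ij}\neq0$ for some $i\preceq j$. This $i$ lies in the support of $S$, and $|i-j|\leq1$. The same argument applies with $S$ and $R$ exchanged. So finiteness of the support is preserved by linkage, and the two algebras above are not linked.
\end{proof}

\begin{rem}
Linkage is coarser than Morita equivalence, so theorems \ref{main} and \ref{fin} do not reprove the results of \cite{kr,dmno,sy} on simple algebras. On the other hand, among all algebras in a finite tensor category no non-zero full centre determines a Morita class. Indeed, for $A\neq0$ the algebras $A\ot\Sigma_n$ have the same full centre by (\ref{zstar}), but different numbers of simple modules.
\end{rem}

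\end{document}
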